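\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the asymptotic additivity of the Turaev--Viro invariants for the Kumar--Melby manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Melby proved that the Turaev--Viro invariants of certain $3$-manifolds, glued along tori from arbitrarily many hyperbolic pieces, grow at the rate predicted by the simplicial volume. We give a short proof that uses no earlier result on the asymptotics of quantum $6j$-symbols. One identity turns the shadow state sum into a sum of quotients of products of sines. For a suitable coloring of the link all of these sines are positive, and this gives the lower bound. The upper bound follows from the concavity of the volume of an ideal tetrahedron.
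\end{abstract}

\section{Introduction}

The Turaev--Viro invariants \cite{TV} of a compact $3$-manifold $M$ are real numbers $TV_r(M;q)$ that depend on a level $r$ and a root of unity $q$. In this paper $r$ is always odd and $q=e^{2\pi\sqrt{-1}/r}$. We state our results for the $SU(2)$-version. The $SO(3)$-version differs from it by a positive factor independent of $r$ \cite[Theorem 2.9]{DKY}, so the results hold for both.

Chen and Yang \cite{CY} conjectured that the exponential growth rate of these invariants is the volume of $M$ when $M$ is hyperbolic. Detcherry and Kalfagianni extended the conjecture as follows. Here $\|M\|$ denotes the simplicial volume and $v_3$ the volume of the regular ideal tetrahedron.

\begin{conjecture}[\cite{DK}, Conjecture 8.1]\label{conj}
Every compact orientable $3$-manifold $M$ whose boundary is empty or a union of tori satisfies
\[
\limsup_{r\to\infty}\frac{2\pi}{r}\log|TV_r(M;q)|=v_3\|M\|.
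\]
\end{conjecture}

Simplicial volume adds when manifolds are glued along incompressible tori, so Conjecture \ref{conj} predicts that the growth rates add as well. This asymptotic additivity was verified for some cablings by Detcherry and Kalfagianni \cite{DK} and by Detcherry \cite{Det}, and for Whitehead chain satellites of the figure-eight knot by Wong \cite{Wong}. Recently Kalfagianni, Marasinghe, and Wong \cite{KMW} proved it for all gluings of a figure-eight knot exterior to a figure-eight or trefoil exterior.

Kumar and Melby \cite{KM} proved it for a family $\mathcal M$ of manifolds $M_L(k,l)$, each made of $k$ hyperbolic pieces of volume $2v_8$ and $l$ of volume $4v_8$. Here $v_8$ is the volume of the regular ideal octahedron. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[\cite{KM}, Theorem 4.1]\label{main}
For every $M_L(k,l)\in\mathcal M$, as $r$ tends to infinity through the odd integers,
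\[
\lim_{r\to\infty}\frac{2\pi}{r}\log|TV_r(M_L(k,l);q)|=v_3\|M_L(k,l)\|=2(k+2l)v_8 .
\]
\end{thm}

The proof in \cite{KM} writes the invariant in terms of quantum $6j$-symbols by means of Turaev's shadow formula. It then rests on three results of Belletti, Detcherry, Kalfagianni, and Yang \cite{BDKY}: their sharp upper bound for $6j$-symbols, its sharpness, and their version of a theorem of Costantino \cite{Cos6j} on signs and volumes. The first of these is proved by a long maximization in seven variables. Cancellation is excluded in \cite{KM} by showing that one family of symbols is real and that another has constant sign. The latter argument depends on $r$ modulo $4$ and treats two exceptional colors separately.

We keep from \cite{KM} the shadow formula, the choice of color, and the plan of excluding cancellation. We do not use their lemmas or the three results just listed. The proof consists of two observations.
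\begin{itemize}
\item The reflection formula for quantum factorials absorbs all explicit signs of the expanded state sum. For the chosen color, only factorials of integers below $r/2$ remain, and these are positive (Lemma \ref{positive}). The two kinds of pieces need not be distinguished.
\item After the reflection, each crossing carries eight nonnegative integers with sum $r-2$. In these variables the sharp upper bound follows from two applications of concavity (Lemma \ref{maximum}).
\end{itemize}
The same proof covers a larger family of links and gives an error term (Theorem \ref{general}).

Several ingredients have earlier sources. The constant sign of the terms within a single $6j$-symbol is exploited in \cite{Cos6j} and \cite[Lemma 3.13]{BDKY}, and the latter also identifies the dominant term that we use. The same color appears in Belletti's work \cite{Bel}. Seven of our eight variables are the usual arguments of Racah's formula, and they serve as coordinates in \cite{BDKY}. The concavity is due to Rivin \cite{Rivin}. Our splitting of the growth rate into two halves is reminiscent of Leibon's description of the volume of a tetrahedron as an average over two ideal octahedra; see \cite{Moh}.

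Section \ref{family} describes the manifolds, and Section \ref{statesum} states the formulas that compute their invariants. Section \ref{proof} contains the proof of Theorem \ref{main}. Section \ref{further} comments on the scope of the method.

\section{The link family}\label{family}

\subsection{Annular pairs}

Let $\Sigma$ be a closed connected oriented surface. A \emph{multicurve} is a nonempty union of disjoint simple closed curves in $\Sigma$.

\begin{definition}
Two transverse multicurves $\alpha,\beta$ form an \emph{annular pair} if every component of either one meets the other, and every component of $\Sigma\setminus(\alpha\cup\beta)$ is an open annulus. Placing $\alpha$ and $\beta$ at two different heights gives a link $L\subset\Sigma\times S^1$, whose exterior we denote by $M(\alpha,\beta)$.
\end{definition}

We regard $\alpha\cup\beta$ as a diagram of $L$ in which $\alpha$ always passes over $\beta$. If it has $c$ crossings, then it is a $4$-valent graph with $2c$ edges. Its regions are annuli, so $\chi(\Sigma)=-c$.

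\subsection{The manifolds of Kumar and Melby}\label{construction}

Suppose that $\Sigma$ is glued from $k$ one-holed tori and $l$ four-holed spheres along their boundary circles. In each of these subsurfaces choose two essential nonperipheral simple closed curves in minimal position, meeting once in a one-holed torus and twice in a four-holed sphere. Let $\alpha$ consist of one curve from each subsurface, and let $\beta$ consist of the others. The manifold $M_L(k,l)$ of \cite{KM} is the exterior of the resulting link, and $\mathcal M$ is the family of all such manifolds.

In each subsurface, the complement of the two curves consists of one collar for each boundary circle. Every region of $\Sigma\setminus(\alpha\cup\beta)$ is therefore a union of two collars, which is an annulus. Thus
\begin{equation}\label{annular}
M_L(k,l)=M(\alpha,\beta)\quad\text{for an annular pair with } c=k+2l \text{ crossings.}
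\end{equation}

The tori lying over the gluing circles cut $M_L(k,l)$ into $k+l$ pieces. By Agol \cite[Lemma 2.3 and Corollary 2.4]{Agol}, the piece over a one-holed torus is complete hyperbolic of volume $2v_8$, and the piece over a four-holed sphere is complete hyperbolic of volume $4v_8$. In particular the tori are incompressible. Simplicial volume is additive along such tori, and equals $\mathrm{vol}/v_3$ on hyperbolic pieces \cite{Gromov,Soma,Thurston}. Hence, as in \cite{KM},
\begin{equation}\label{volume}
v_3\|M_L(k,l)\|=2(k+2l)v_8 .
\end{equation}

\section{The Turaev--Viro invariants as a state sum}\label{statesum}

\subsection{Quantum factorials}

Put $\zeta=2\sin(2\pi/r)$. For $0\le p\le r-1$ define
\[
f(p)=\prod_{j=1}^{p}2\sin\frac{2\pi j}{r},\qquad [p]!=\frac{f(p)}{\zeta^{p}},\qquad [p]=\frac{2\sin(2\pi p/r)}{\zeta}.
\]
Each $f(p)$ is real and nonzero, and $f(p)>0$ when $p<r/2$. The factor with index $r-j$ is the negative of the factor with index $j$. As $r$ is odd, this gives the standard \emph{reflection formula}
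\begin{equation}\label{reflection}
(-1)^{p}f(p+1)=\frac{\kappa}{f(r-2-p)}\qquad(0\le p\le r-2),
\end{equation}
where $\kappa=-f(r-1)$ and $|\kappa|=\prod_{j=1}^{r-1}|1-q^{2j}|=r$.

The Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ is odd and $\pi$-periodic, and $v_8=8\Lambda(\pi/4)$. Uniformly for $0\le p\le r-2$, we have
\begin{equation}\label{riemann}
\frac{2\pi}{r}\log|f(p)|=-\Lambda\Big(\frac{2\pi p}{r-2}\Big)+O\Big(\frac{\log r}{r}\Big).
\end{equation}
Indeed, the left side is a Riemann sum for $-\Lambda(2\pi p/r)$. The integrand is monotone between consecutive multiples of $\pi/2$, and the sample points stay at distance at least $\pi/r$ from its logarithmic singularities, so the error is $O(\log r/r)$; see also \cite[Proposition 4.1]{DK}. Replacing $r$ by $r-2$ moves the argument of $\Lambda$ by $O(1/r)$, and hence its value by $O(\log r/r)$.

\subsection{States}

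The \emph{colors} are the even integers $0,2,\dots,r-3$. Consider a link diagram on $\Sigma$ in which every component passes through a crossing, and fix a coloring $\gamma$ of the components. Suppose that each region $X$ is also given a color $m_X$.

Let $e$ be an edge of the diagram with strand color $a$ and with region colors $m,m'$ on its two sides. Put $T_e=(a+m+m')/2$ and
\[
u(e)=(u_1,u_2,u_3,u_4)=(T_e-a,\ T_e-m,\ T_e-m',\ r-2-T_e).
\]
The coloring is \emph{admissible} if these four integers are nonnegative for every edge.

At a crossing $v$, denote the strand colors by $a_1,a_4$ and the region colors by $a_2,a_3,a_5,a_6$, in such a way that the four edge ends at $v$ carry the triples
\[
(a_1,a_2,a_3),\quad(a_1,a_5,a_6),\quad(a_2,a_4,a_6),\quad(a_3,a_4,a_5).
\]
Let $T_1,\dots,T_4$ be the half-sums of these triples. Let $Q_1,Q_2,Q_3$ be the half-sums of the four colors that remain after omitting $\{a_3,a_6\}$, $\{a_2,a_5\}$, $\{a_1,a_4\}$, respectively. Given an integer $z_v$, put
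\[
x_i=z_v-T_i\quad(1\le i\le4),\qquad y_j=Q_j-z_v\quad(1\le j\le3),\qquad y_4=r-2-z_v .
\]

\begin{definition}
A \emph{state} $\sigma$ over $\gamma$ is an admissible coloring of the regions, together with an integer $z_v$ for each crossing $v$ such that the eight numbers $x_i,y_j$ at $v$ are nonnegative.
\end{definition}

\begin{lem}\label{sixteen}
At each crossing, $\sum_{i=1}^4(x_i+y_i)=r-2$. The sixteen sums $x_i+y_j$ are, with multiplicity, the entries of the quadruples $u(e)$ of the four edge ends at that crossing.
\end{lem}

\begin{proof}
The first claim holds because $\sum T_i=\sum Q_j=a_1+\dots+a_6$. Each $a_h$ lies in two triples, with half-sums $T_i$ and $T_{i'}$, and is omitted from exactly one $Q_j$. For these indices $T_i+T_{i'}=Q_j+a_h$, so $T_{i'}-a_h=x_i+y_j$. Each pair $(i,j)$ with $j\le3$ arises once in this way, since $Q_j$ omits exactly one member of each triple. The other four entries are $r-2-T_i=x_i+y_4$.
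\end{proof}

\subsection{From states to invariants}

Let $RT_r(\Sigma\times S^1,L,\gamma)$ be the $SO(3)$ relative Reshetikhin--Turaev invariant \cite{BHMV} at $A=e^{\pi\sqrt{-1}/r}$, with the normalization $RT_r(S^3)=\zeta/\sqrt r$. We quote two standard formulas.

The first is Turaev's shadow formula, applied to the modular category of even colors. For a region $X$, follow its oriented boundary. Count $+1$ at each corner where it passes from an under-strand to an over-strand, and $-1$ at each corner where it does the opposite. Call the total $g(X)$. Up to sign, it is twice the modified gleam of $X$.

\begin{thm}[\cite{TurShadow}; \cite{TurBook}, X.3.3 and X.7.1]\label{shadow}
Let $L\subset\Sigma\times[0,1]\subset\Sigma\times S^1$ be given by a diagram as above. Up to a factor of modulus one, $RT_r(\Sigma\times S^1,L,\gamma)$ equals
\[
\Big(\frac{\zeta}{\sqrt r}\Big)^{\chi(\Sigma)}\sum_{\sigma}\ \prod_X[m_X+1]^{\chi(X)}\mu(m_X)^{g(X)}\ \prod_e\frac{[u_1]!\,[u_2]!\,[u_3]!}{(-1)^{T_e}[T_e+1]!}\ \prod_v\frac{(-1)^{z_v}[z_v+1]!}{\prod_{i=1}^4[x_i]!\prod_{j=1}^3[y_j]!},
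\]
where $\sigma$ runs over the states over $\gamma$, and $\mu(m)$ is a root of unity depending only on $m$ and $r$.
\end{thm}

This formula is usually written with a $6j$-symbol at each crossing. That symbol is the sum over $z_v$ of the crossing factor above, multiplied by a square root of the edge factor for each of the four edge ends. We have combined the two square roots that belong to each edge.

\begin{thm}[\cite{DKY}, Theorems 2.3, 2.4, 2.9, and 3.1]\label{TVRT}
Let $M$ be the exterior of a nonempty link $L\subset\Sigma\times S^1$, and let $b=\dim H_2(M;\mathbb Z/2)$. Then
\[
TV_r(M;q)=2^{b}\sum_\gamma|RT_r(\Sigma\times S^1,L,\gamma)|^2 ,
\]
where $\gamma$ runs over the colorings of $L$ by $0,2,\dots,r-3$.
\end{thm}

In more detail, the cited results say that $2^{-b}TV_r(M;q)$ is the $SO(3)$ Reshetikhin--Turaev invariant of the double of $M$. This is the squared norm of the TQFT vector of $M$, and the displayed sum expands it in the orthonormal basis of colored solid tori.

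\section{Proof of Theorem \ref{main}}\label{proof}

By (\ref{annular}) and (\ref{volume}), Theorem \ref{main} is a special case of the following statement.

\begin{thm}\label{general}
Let $(\alpha,\beta)$ be an annular pair with $c$ crossings. As $r$ tends to infinity through the odd integers,
\[
\frac{2\pi}{r}\log TV_r(M(\alpha,\beta);q)=2c\,v_8+O\Big(\frac{\log r}{r}\Big).
\]
\end{thm}

We fix the pair, and allow implied constants to depend on it. We first remove the signs from the state sum. For a state $\sigma$ over $\gamma$, define the real numbers
\[
W(\sigma)=\frac{\prod_e f(u_1)f(u_2)f(u_3)f(u_4)}{\prod_v\prod_{i=1}^4f(x_i)f(y_i)},\qquad Z(\gamma)=\sum_{\sigma\text{ over }\gamma}W(\sigma).
\]

\begin{prop}\label{formula}
We have $TV_r(M(\alpha,\beta);q)=2^b\,r^{-c}\sum_\gamma Z(\gamma)^2$.
\end{prop}

\begin{proof}
Every region has $\chi(X)=0$. Its boundary alternates between arcs of $\alpha$ and arcs of $\beta$, and $\alpha$ is always on top, so $g(X)=0$. The region factors in Theorem \ref{shadow} are therefore equal to $1$.

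Now apply (\ref{reflection}) with $p=T_e$ and with $p=z_v$. Note that $u_1+u_2+u_3=T_e$, and that the seven arguments in the denominator of a crossing factor add up to $z_v$. The edge and crossing factors become
\[
\frac{\zeta}{\kappa}\prod_{i=1}^4f(u_i)\qquad\text{and}\qquad\frac{\kappa}{\zeta}\prod_{i=1}^4\frac{1}{f(x_i)f(y_i)} .
\]
There are $2c$ edges and $c$ crossings, and $\chi(\Sigma)=-c$. Hence $|RT_r(\Sigma\times S^1,L,\gamma)|=r^{-c/2}|Z(\gamma)|$, and Theorem \ref{TVRT} gives the result.
\end{proof}

It remains to estimate the largest $|Z(\gamma)|$.

\begin{lem}\label{growth}
We have $\displaystyle\frac{2\pi}{r}\log\max_\gamma|Z(\gamma)|=c\,v_8+O\Big(\frac{\log r}{r}\Big)$.
\end{lem}

The next two lemmas control the sign and the size of $W(\sigma)$. Let $n$ be whichever of $\frac{r-1}{2}$ and $\frac{r-3}{2}$ is even, so that $r-2-n$ is the other one. Let $\gamma_n$ give the color $n$ to every component of $L$.

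\begin{lem}\label{positive}
Every state $\sigma$ over $\gamma_n$ has $W(\sigma)>0$.
\end{lem}

\begin{proof}
On every edge, $u_2+u_3=n<r/2$ and $u_1+u_4=r-2-n<r/2$. So each $u_i$ is less than $r/2$. By Lemma \ref{sixteen}, so is each $x_i+y_j$, and hence so is each $x_i$ and each $y_j$. Thus every value of $f$ that occurs in $W(\sigma)$ is positive.
\end{proof}

For $x,y\in\mathbb R^4$ define
\[
V(x,y)=\sum_{i=1}^4\big(\Lambda(x_i)+\Lambda(y_i)\big)-\frac12\sum_{i,j=1}^4\Lambda(x_i+y_j).
\]
When all eight coordinates equal $\pi/4$, its value is $8\Lambda(\pi/4)=v_8$.

\begin{lem}\label{maximum}
If all $x_i,y_i$ are nonnegative and $\sum_{i=1}^4(x_i+y_i)=2\pi$, then $V(x,y)\le v_8$.
\end{lem}

\begin{proof}
Let $D(a,a')=\Lambda(a)+\Lambda(a')-\Lambda(a+a')$. On the triangle $\Delta=\{a,a'\ge0,\ a+a'\le\pi\}$, this is the volume of the ideal tetrahedron with angles $a$, $a'$, $\pi-a-a'$. It is concave there \cite{Rivin}: in the interior its Hessian has determinant $1$ and negative diagonal entries. It vanishes on $\partial\Delta$, so $D\ge0$ on $\Delta$. We first show that
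\begin{equation}\label{four}
\sum_{i=1}^4D(a_i,a_i')\le v_8\qquad\text{if } a_i,a_i'\ge0\text{ and }\sum_{i=1}^4(a_i+a_i')\le2\pi .
\end{equation}
By periodicity we may assume that $a_i,a_i'<\pi$. If $a_i+a_i'>\pi$, then $D(a_i,a_i')=-D(\pi-a_i,\pi-a_i')\le0$, and we replace this pair by $(0,0)$. Now all four pairs lie in $\Delta$. Since $D$ is symmetric and concave, the sum is at most $4D(\theta,\theta)$, where $\theta\le\pi/4$ is the mean of the eight coordinates. The derivative of $D(\theta,\theta)$ is $2\log(2\cos\theta)>0$, so the sum is at most $4D(\pi/4,\pi/4)=v_8$. This proves (\ref{four}).

Put $(y_1',y_2',y_3',y_4')=(y_2,y_1,y_4,y_3)$, $s_i=x_i+y_i$, and $t_i=x_i+y_i'$. Then $\sum s_i=\sum t_i=2\pi$. Define
\[
E=\sum_{i=1}^4D(x_i,y_i)-\sum_{i=1}^4\Lambda(t_i)=\sum_{i=1}^4D(x_i,y_i')-\sum_{i=1}^4\Lambda(s_i).
\]
The $s_i$ and $t_i$ are eight of the sixteen sums $x_i+y_j$, and exchanging $(y_1,y_2)$ with $(y_3,y_4)$ produces the other eight. So $V$ is the average of two expressions of the form $E$, and it suffices to prove that $E\le v_8$.

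Suppose that every $s_i\le\pi$. The points $(x_1,y_1)$ and $(y_2,x_2)$ of $\Delta$ have midpoint $(t_1/2,t_2/2)$, and similarly for the indices $3$ and $4$. Concavity gives
\[
\sum_{i=1}^4D(x_i,y_i)\le2D\Big(\frac{t_1}{2},\frac{t_2}{2}\Big)+2D\Big(\frac{t_3}{2},\frac{t_4}{2}\Big)=2\sum_{i=1}^4\Lambda\Big(\frac{t_i}{2}\Big),
\]
where the equality uses $\Lambda(\theta)+\Lambda(\pi-\theta)=0$ with $\theta=(t_1+t_2)/2$. Hence $E\le\sum_iD(t_i/2,t_i/2)$, which is at most $v_8$ by (\ref{four}).

Suppose instead that some $s_i$ exceeds $\pi$, say $s_1$. Then $s_1-\pi,s_2,s_3,s_4$ are nonnegative with sum $\pi$, so
\[
\sum_{i=1}^4\Lambda(s_i)=D(s_1-\pi,s_2)+D(s_3,s_4)\ge0 .
\]
Hence $E\le\sum_iD(x_i,y_i')$, which is again at most $v_8$ by (\ref{four}).
\end{proof}

\begin{remark}
Inequality (\ref{four}) is essentially Lemma 3.5 of \cite{BDKY}, where it is proved by examining boundary, singular, and critical points. Lemma \ref{maximum} and (\ref{riemann}) bound every term of every $6j$-symbol, so they also give a short proof of \cite[Theorem 1.2]{BDKY}.
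\end{remark}

\begin{proof}[Proof of Lemma \ref{growth}]
Assign half of the contribution of each edge to each of its two ends. By Lemma \ref{sixteen},
\[
|W(\sigma)|=\prod_v\frac{\prod_{i,j}|f(x_i+y_j)|^{1/2}}{\prod_i|f(x_i)f(y_i)|}.
\]
Write $x^v,y^v$ for the quadruples at $v$. By (\ref{riemann}), uniformly in $\gamma$ and $\sigma$,
\begin{equation}\label{size}
\frac{2\pi}{r}\log|W(\sigma)|=\sum_vV\Big(\frac{2\pi x^v}{r-2},\frac{2\pi y^v}{r-2}\Big)+O\Big(\frac{\log r}{r}\Big).
\end{equation}

\medskip\noindent\textbf{Step 1: The upper bound.}
At each crossing, the eight arguments of $V$ are nonnegative and have sum $2\pi$ by Lemma \ref{sixteen}. By Lemma \ref{maximum}, the right side of (\ref{size}) is at most $c\,v_8+O(\log r/r)$. The number of states over $\gamma$ is at most a fixed power of $r$, so the same bound holds for $\frac{2\pi}{r}\log|Z(\gamma)|$, uniformly in $\gamma$.

\medskip\noindent\textbf{Step 2: The lower bound.}
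Take $\gamma=\gamma_n$, give every region the color $n$, and let $z_v=\lfloor7n/4\rfloor$ at every crossing. Then $T_i=3n/2$ and $Q_j=2n$, so all the numbers $x_i,y_j$ equal $r/8+O(1)$. For large $r$ they are nonnegative, and by Lemma \ref{sixteen} we have defined a state $\sigma_0$. In (\ref{size}) all arguments of $V$ equal $\pi/4+O(1/r)$, and $V$ is smooth near that point. Lemma \ref{positive} gives $Z(\gamma_n)\ge W(\sigma_0)>0$, so
\[
\frac{2\pi}{r}\log Z(\gamma_n)\ge\frac{2\pi}{r}\log W(\sigma_0)=c\,v_8+O\Big(\frac{\log r}{r}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
The sum in Proposition \ref{formula} has nonnegative terms, and their number is at most a fixed power of $r$. Therefore
\[
\frac{2\pi}{r}\log TV_r(M(\alpha,\beta);q)=2\cdot\frac{2\pi}{r}\log\max_\gamma|Z(\gamma)|+O\Big(\frac{\log r}{r}\Big),
\]
and Lemma \ref{growth} gives Theorem \ref{general}. For $M_L(k,l)$ we have $c=k+2l$ by (\ref{annular}), so the limit is $2(k+2l)v_8$. This equals $v_3\|M_L(k,l)\|$ by (\ref{volume}).
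\end{proof}

\section{Further directions}\label{further}

The hypothesis on the regions was used only to dispose of the factors $[m_X+1]^{\chi(X)}$ and to evaluate the normalizing constant. If every $\chi(X)$ is even, these factors are positive and lie between two fixed powers of $r$. The proof of Theorem \ref{general} then applies with no other change.

A region with odd Euler characteristic or with $g(X)\ne0$ can bring back signs or phases. The upper bound survives, but our argument gives no lower bound. Dehn fillings are of this kind, and Shen \cite{Shen} has recently controlled the cancellation for long integral fillings of fundamental shadow link complements. It would be interesting to know whether the eight symmetric variables also shorten that analysis.

\end{document}
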